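\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\partial}
\newcommand{\gr}{\operatorname{gr}}

\title{The minimal dimension polynomial of a system of differential equations is not computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dimension polynomial of a system of partial differential equations counts the Taylor coefficients that can be chosen freely in a generic solution. It depends on the choice of unknowns, but Sit showed in 1978 that some choice makes it smallest. This minimal dimension polynomial is an invariant of the differential field defined by the system, and it has been determined only in special cases. We prove that for three or more derivations no algorithm computes it, even for homogeneous linear systems with constant coefficients. For the systems we construct it is one of two explicit polynomials, and it is the smaller one exactly when a given system of Diophantine equations is solvable. The proof describes the generators whose growth is the least allowed by Macaulay's theorem.
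\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the problem of finding the most economical choice of unknowns for a system of partial differential equations. A choice is measured by counting, for large $t$, how many derivatives of order at most $t$ of a generic solution can be prescribed freely. Equivalent systems can give different counts, as one already sees with
\begin{equation}\label{heat}
\begin{cases}\dd_1u=v\\ \dd_1v=\dd_2u\end{cases}
\end{equation}
in two derivations. The derivatives of $u$ and $v$ of order at most $t$ reduce to $u,\dd_1u,\dots,\dd_1^{2t+1}u$, so the count is $2t+2$. If we drop $v$, we are left with the heat equation $\dd_1^2u=\dd_2u$, and the count falls to $2t+1$. No further change of unknowns improves on this (Example~\ref{exheat}). Our question is whether the best possible count can always be found by an algorithm.

In precise terms, let $L=K\langle\eta\rangle$ be a differential field extension generated by a finite tuple $\eta$, in characteristic zero and with $m$ commuting derivations. Kolchin \cite{Kolchin} proved that the transcendence degree over $K$ of the derivatives of $\eta$ of order at most $t$ is eventually a polynomial $\omega_\eta(t)$, the \emph{dimension polynomial} of $\eta$. Mikhalev and Pankratev \cite{MP} observed that this polynomial expresses Einstein's notion of the strength of a system. The leading term of $\omega_\eta$ depends only on the extension, while the lower terms depend on $\eta$. Sit \cite{Sit75,Sit78} proved that dimension polynomials are well ordered by eventual domination. Hence there is a least $\omega_\eta$ among all generating tuples of $L$ over $K$. It is called the \emph{minimal dimension polynomial} of the extension, and we denote it by $\omega_{L/K}$.

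For a given tuple, $\omega_\eta$ can be computed from a characteristic set or a Gr\"obner basis; see \cite{KLMP}. Much less is known about $\omega_{L/K}$. Sit \cite{Sit78} characterized the extensions for which it is a multiple of $\binom{t+m}{m}$. Kondratieva studied which polynomials occur as minimal ones \cite{Kon88} and the case of linear systems \cite{Kon89}, and more recently she examined the Macaulay constants of minimal polynomials \cite{Kon22}. These results determine $\omega_{L/K}$ for particular classes of systems. To our knowledge, the existence of a general algorithm has remained open, even for linear equations with constant coefficients.

We show that there is no such algorithm when $m\geq3$ (Theorem~\ref{main}). For $m=3$ it is enough to consider the systems
\begin{equation}\label{introsys}
\begin{cases}
(\dd_1^2-\dd_2-1)\dd_3u+\dd_2^3u=0\\
\dd_1v=\dd_2v=0\\
\dd_1w_i=\alpha_iw_i,\quad \dd_2w_i=\beta_iw_i,\quad \dd_3w_i=0\qquad(1\leq i\leq N)
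\end{cases}
\end{equation}
over $K=\Qb$, in which only the list of algebraic numbers $\alpha_i,\beta_i$ varies. From any system of Diophantine equations we compute a list for which
$$
\omega_{L/K}(t)=\frac{3t^2+5t}{2}+\begin{cases}N-1&\text{if the Diophantine system is solvable,}\\ N&\text{otherwise.}\end{cases}
$$
For $m\geq12$ we obtain noncomputability for systems with integer coefficients (Theorem~\ref{integer}). Our argument does not cover $m\leq2$.

The construction has a simple geometric meaning. The equations for $u$ and $v$ correspond to a cubic surface and a line in affine $3$-space. Multiplying $v$ by a monomial in the $w_i$ translates the line. If some translate misses the surface, then $u$ and $v$ can be merged into one unknown with an unusually small dimension polynomial. The main work is to show that no other change of unknowns, of any order or degree, achieves the same saving. After the preliminaries of Section~\ref{prelim}, we derive in Section~\ref{macaulay} a lower bound from Macaulay's theorem, together with an estimate for the excess growth caused by a generator of positive order. In Section~\ref{extremal} we use them to describe the generators that attain the bound. Section~\ref{undec} contains the reduction from Hilbert's tenth problem. The device of reading Diophantine solutions from the exponents of monomial solutions of a linear equation is known from the work of Denef and Lipshitz \cite{DL} and of Abramov and Petkov\v{s}ek \cite{AP}.

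The description of the extremal generators has further consequences, which we record in Section~\ref{conseq}:
\begin{enumerate}
\item One cannot decide whether a given generating tuple already has the minimal dimension polynomial.
\item The minimal dimension polynomial of a linear system need not be attained by any linear change of unknowns.
\item There is no computable bound for the degree of a change of unknowns that attains it.
\end{enumerate}

\section{Dimension polynomials and preliminaries}\label{prelim}

All fields have characteristic zero, and differential fields carry $m$ commuting derivations $\dd_1,\dots,\dd_m$. For $\xi\in\N^m$ we write $\dd^\xi=\dd_1^{\xi_1}\cdots\dd_m^{\xi_m}$ and $|\xi|=\xi_1+\dots+\xi_m$. Polynomials in $t$ are compared by their values for large $t$, and the symbols $O$ and $o$ refer to $t\to\infty$.

\begin{definition}
Let $L=K\langle\eta_1,\dots,\eta_n\rangle$. The \emph{dimension polynomial} of $\eta$ is the polynomial $\omega_\eta$ such that
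$$
\omega_\eta(t)=\operatorname{trdeg}_KK(\dd^\xi\eta_i:|\xi|\leq t,\ 1\leq i\leq n)
$$
for large $t$. The \emph{minimal dimension polynomial} $\omega_{L/K}$ is the least of the polynomials $\omega_\eta$, as $\eta$ ranges over all finite tuples that generate $L$ over $K$ as a differential field.
\end{definition}

We will study these polynomials through modules. Let $\D=L[\dd_1,\dots,\dd_m]$ be the ring of linear differential operators over $L$, and let $\D_t$ be the space of operators of order at most $t$. The associated graded ring is the polynomial ring $L[X]=L[X_1,\dots,X_m]$. By a module we mean a finitely generated left $\D$-module. Subspaces and dimensions are taken over $L$.

A \emph{generating space} of a module $M$ is a finite-dimensional subspace $V$ with $\D V=M$. The graded $L[X]$-module $\bigoplus_t\D_tV/\D_{t-1}V$ is generated by its part of degree zero. Hence $\dim\D_tV$ agrees for large $t$ with a polynomial $\omega_V(t)$. Any two generating spaces satisfy $V'\subseteq\D_cV$ for some $c$, so the leading term of $\omega_V$ depends only on $M$. When $M\neq0$ we write this term as $\mu t^j/j!$, and we call $j$ the \emph{type} and $\mu$ the \emph{multiplicity} of $M$.

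\begin{fact}[Johnson \cite{Johnson}]\label{johnson}
The space $\Omega_{L/K}$ of K\"ahler differentials is a left $\D$-module with
$$
\dd_i(a\,db)=(\dd_ia)\,db+a\,d(\dd_ib).
$$
If $L=K\langle\eta\rangle$, then $V=\sum_iL\,d\eta_i$ is a generating space of $\Omega_{L/K}$ and $\omega_V=\omega_\eta$.
\end{fact}

Recall also that, for an intermediate field $K\subseteq F\subseteq L$, the differential $da$ lies in the $L$-span of $dF$ if and only if $a$ is algebraic over $F$. The next lemma is standard.

\begin{lemma}\label{sub}
Let $V$ be a generating space of $M$, let $M'$ be a submodule of type $j$ and multiplicity $\mu$, and let $\bar V$ be the image of $V$ in $M/M'$. Then $\omega_V-\omega_{\bar V}$ has leading term $\mu t^j/j!$.
\end{lemma}
\begin{proof}
Put $U_t=\D_tV\cap M'$, so that $\omega_V(t)-\omega_{\bar V}(t)=\dim U_t$ for large $t$. The graded module $\bigoplus_tU_t/U_{t-1}$ embeds in $\bigoplus_t\D_tV/\D_{t-1}V$, so it is generated in degrees at most some $c$. Thus $\D_{t-c}U_c\subseteq U_t\subseteq\D_tU_c$ for $t\geq c$. In particular $U_c$ is a generating space of $M'$, and the two inclusions give the result.
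\end{proof}

We now describe the extensions that we will use. Let $K$ be a \emph{field of constants}, meaning that all the derivations vanish on it, and let $I_1,\dots,I_n$ be ideals of $K[X]$. Consider the system
$$
f(\dd)y_i=0\qquad(f\in I_i,\ 1\leq i\leq n).
$$
The quotient of the differential polynomial ring $K\{y\}$ by these equations is the symmetric algebra of the $K$-vector space $\bigoplus_iK[X]/I_i$. Its fraction field $L$ is the \emph{extension defined by the system}. Thus $L$ is the field of rational functions over $K$ in a basis of this vector space, and
\begin{equation}\label{omega}
\Omega_{L/K}=\bigoplus_i\D\,dy_i,\qquad \D\,dy_i\cong\D/\D I_i\cong L\otimes_KK[X]/I_i.
\end{equation}

\section{On Macaulay's theorem and excess growth}\label{macaulay}

In this section we prove two estimates from below. Both hold for every generating space, and so, by Fact~\ref{johnson}, they apply to every change of unknowns.

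Given $g=(g_{m-1},\dots,g_0)\in\N^m$, let $a_1\geq\dots\geq a_l$ be the sequence in which each $j$ occurs $g_j$ times, and put
$$
G_g(t)=\sum_{i=1}^l\binom{t+a_i-i+1}{a_i}.
$$
Suppose $g\neq g'$, and let $j$ be the largest index with $g_j\neq g_j'$. The summands of degree greater than $j$ are the same in $G_g$ and $G_{g'}$. Therefore
\begin{equation}\label{lex}
G_g-G_{g'}\ \text{ has leading term }\ (g_j-g_j')\,t^j/j!.
\end{equation}
In particular $G_g$ determines $g$, and the polynomials $G_g$ are ordered as the tuples $g$ are ordered lexicographically. Macaulay's theorem on the growth of Hilbert functions has the following well known consequence.

\begin{fact}[Macaulay \cite{Macaulay}, Gotzmann \cite{Gotzmann}; see {\cite[\S\S4.2--4.3]{BH}}]\label{mac}
The Hilbert polynomial of a closed subscheme of dimension less than $m$ of a projective space over a field equals $G_g$ for some $g\in\N^m$.
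\end{fact}

The first assertion of the next proposition is known, and the integers $g_j$ are essentially Kondratieva's minimizing coefficients \cite{Kon88,Kon22}. The second assertion is a module version of a familiar estimate for Hilbert polynomials; compare \cite{Hartshorne}.

\begin{proposition}\label{lower}
Let $V$ be a generating space of a module $M$ that is zero or has type less than $m$. Then $\omega_V=G_g$ for a unique $g\in\N^m$. If $M$ has a submodule of type $j$ and multiplicity $\mu$, then $g_j\geq\mu$.
\end{proposition}
\begin{proof}
The graded module $\bigoplus_t\D_tV/\D_{t-1}V$ is a quotient of $L[X]^n$, where $n=\dim V$. Passing to an initial submodule, we see that it has the Hilbert function of $\bigoplus_iL[X]/J_i$ for some monomial ideals $J_1,\dots,J_n$. Let $Y_i$ be the subscheme of $\operatorname{Proj}L[X_0,X_1,\dots,X_m]$ defined by $J_i$. Then $\omega_V$ is the sum of the Hilbert polynomials of the $Y_i$. Place the $Y_i$ in pairwise disjoint linear subspaces of a larger projective space. Their union has Hilbert polynomial $\omega_V$, so $\omega_V=G_g$ by Fact~\ref{mac}.

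Now let $\bar V$ be the image of $V$ in the quotient by the given submodule. By the first part, $\omega_{\bar V}=G_{g'}$ with $g'\in\N^m$. Comparing Lemma~\ref{sub} with \eqref{lex} gives $g_j=g_j'+\mu\geq\mu$.
\end{proof}

\begin{example}\label{exheat}
For the system \eqref{heat}, the module $\Omega_{L/K}$ has type $1$ and multiplicity $2$. Hence every generating tuple satisfies $\omega_\eta\geq G_{(2,0)}=(t+1)+t$, and $\omega_{L/K}=2t+1$.
\end{example}

Our second estimate concerns a cyclic module $M=\D y$ with a fixed generator. Here
$$
\gr M=\bigoplus_t\D_ty/\D_{t-1}y
$$
is a graded quotient ring of $L[X]$. The \emph{order} of a nonzero $x\in M$ is the least $\kappa$ with $x\in\D_\kappa y$, and its \emph{symbol} $x^*$ is its class in the part of degree $\kappa$ of $\gr M$. If an operator $\theta$ has principal symbol $\theta^*$ and $\theta^*x^*\neq0$, then $\theta x$ is nonzero and has symbol $\theta^*x^*$. The symbols of the nonzero elements of a finite-dimensional subspace $U$ span a subspace of $\gr M$ of dimension $\dim U$.

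\begin{lemma}\label{excess}
Let $M=\D y$ have type $j\geq1$ and multiplicity $\mu$, and suppose that $\gr M$ is a domain. Put $\phi(t)=\dim\D_ty$. Let $U_0\subseteq U_1\subseteq\cdots$ be finite-dimensional subspaces with union $M$ such that $\dd_iU_t\subseteq U_{t+1}$ for all $i$ and $t$. If $U_r$ contains a nonzero element of order $\kappa$, then
$$
\dim U_t\geq\phi(t-r)+\kappa\mu\,\frac{t^{j-1}}{(j-1)!}+o(t^{j-1}).
$$
\end{lemma}
\begin{proof}
Let $x$ be such an element, and choose $c$ with $y\in U_c$. For large $t$ we have
$$
U_t\supseteq\D_{t-r}x+\D_{t-c}y.
$$
Write $A=\gr M$. Since $A$ is a domain, the span of the symbols of the elements of $U_t$ contains $A_{\leq t-r}\,x^*$, which has dimension $\phi(t-r)$. It also contains $A_{\leq t-c}$. The intersection of these two spaces lies in
$$
Ax^*\cap A_{\leq t-c}=A_{\leq t-c-\kappa}\,x^*.
$$
Consequently
$$
\dim U_t\geq\phi(t-r)+\phi(t-c)-\phi(t-c-\kappa).
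$$
As $\phi$ is eventually a polynomial with leading term $\mu t^j/j!$, the lemma follows.
\end{proof}

\section{On the existence of extremal generators}\label{extremal}

In this section we determine the minimal dimension polynomial for a family of systems that includes \eqref{introsys}. Let $K$ be a field of constants. Fix an integer $k$ with $2\leq k<m$ and put $q=m-k$, so that
$$
1\leq q\leq m-2.
$$
Let $\lambda_1,\dots,\lambda_N\in K^k$, and let $\Gamma$ be the additive group that they generate. Let $e\geq2$, and let $R,S\in K[X_1,\dots,X_k]$ have degrees $e-1$ and $e$. We assume the following.
\begin{enumerate}
\item[(i)] The homogeneous parts $R^*$ and $S^*$ of highest degree are coprime.
\item[(ii)] $R$ and $S$ have no common zero in $\Gamma$.
\item[(iii)] There is $\delta\in\Gamma$ with $R(0)S(\delta)\neq R(\delta)S(0)$.
\end{enumerate}
Set
$$
P=R(\dd)\,\dd_{k+1}+S(\dd),
$$
an operator of order $e$. Throughout the section, $L$ is the extension of $K$ defined by
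\begin{equation}\label{system}
\begin{cases}
Pu=0\\
\dd_jv=0&(j\leq k)\\
\dd_jw_i=\lambda_{ij}w_i&(j\leq k,\ 1\leq i\leq N)\\
\dd_jw_i=0&(j>k,\ 1\leq i\leq N).
\end{cases}
\end{equation}
We also put
\begin{align*}
H(t)&=\binom{t+m}{m}-\binom{t-e+m}{m},\\
Q_0(t)&=H(t)+\binom{t-e+q}{q}+N,\\
Q_1(t)&=Q_0(t)+\binom{t-e+q-2}{q-1}.
\end{align*}
We will prove that $\omega_{L/K}$ is $Q_0$ if $R$ has a zero in $\Gamma$, and is $Q_1$ otherwise.

By \eqref{omega} we have $\Omega_{L/K}=\Omega_u\oplus\Omega_v\oplus\Omega_w$, where the summands are as follows.
\begin{enumerate}
\item $\Omega_u=\D\,du\cong\D/\D P$. Since $\D_t\cap\D P=\D_{t-e}P$, we have $\dim\D_tdu=H(t)$ for large $t$, and
$$
\gr\Omega_u=L[X]/(R^*X_{k+1}+S^*).
$$
The polynomial $R^*X_{k+1}+S^*$ is linear in $X_{k+1}$, and its coefficients are coprime by (i). It is therefore irreducible, and $\gr\Omega_u$ is a domain. The type is $m-1$ and the multiplicity is $e$.

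\item $\Omega_v=\D\,dv$. We identify it, as a vector space, with $B=L[X_{k+1},\dots,X_m]$, so that $dv$ corresponds to $1$ and order corresponds to degree. For $j\leq k$, the operator $\dd_j$ differentiates the coefficients. For $j>k$, it is the sum of differentiation of the coefficients and multiplication by $X_j$. The ring $\gr\Omega_v\cong B$ is a domain, and $\dim\D_tdv=\binom{t+q}{q}$. The type is $q$ and the multiplicity is $1$.

\item $\Omega_w=\bigoplus_iL\,dw_i$. The type is $0$ and the multiplicity is $N$.
\end{enumerate}
For $\tau\in\Omega_v$, an element $\theta(du+\tau)$ lies in $\Omega_v$ exactly when $\theta\in\D P$. Hence
\begin{equation}\label{kernel}
\D_t(du+\tau)\cap\Omega_v=\D_{t-e}P\tau.
\end{equation}

For each $\gamma\in\Gamma$, choose integers $n_i$ with $\gamma=\sum_in_i\lambda_i$, and write $w^\gamma=\prod_iw_i^{n_i}$. Then $\dd_jw^\gamma=\gamma_jw^\gamma$ for $j\leq k$ and $\dd_jw^\gamma=0$ for $j>k$. It follows that
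\begin{equation}\label{twist}
P(w^\gamma v)=w^\gamma\bigl(R(\gamma)\,\dd_{k+1}v+S(\gamma)\,v\bigr),
\end{equation}
and the same formula holds in $\Omega_v$ with $dv$ in place of $v$.

We begin by exhibiting generators.

\begin{lemma}\label{upper} \
\begin{enumerate}
\item If $\gamma\in\Gamma$ and $R(\gamma)=0$, then $\eta=(w_1,\dots,w_N,\,u+w^\gamma v)$ generates $L$ and $\omega_\eta=Q_0$.
\item With $\delta$ as in {\rm(iii)}, the tuple $\eta=(w_1,\dots,w_N,\,u+(1+w^\delta)v)$ generates $L$ and $\omega_\eta=Q_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases the last entry is $z=u+av$ with $a\in K(w_1,\dots,w_N)$. As $da\in\Omega_w$, the differentials of the entries of $\eta$ span $\Omega_w\oplus L(du+a\,dv)$. By \eqref{kernel},
\begin{equation}\label{count}
\omega_\eta(t)=N+H(t)+\dim\D_{t-e}\,x\quad\text{for large $t$, where }x=P(a\,dv).
\end{equation}

(1) By \eqref{twist} we have $Pz=S(\gamma)w^\gamma v$, and $S(\gamma)\neq0$ by (ii). Thus $K\langle\eta\rangle$ contains $v$, and hence $u$. Moreover $x$ is a nonzero $L$-multiple of $dv$, so $\D_{t-e}x=\D_{t-e}dv$. Now \eqref{count} gives $\omega_\eta=Q_0$.

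(2) Put
$$
x_0=R(0)X_{k+1}+S(0),\qquad x_1=R(\delta)X_{k+1}+S(\delta).
$$
By (iii), these polynomials have the same $K$-span as $1$ and $X_{k+1}$. Condition (iii) also shows that $\delta_j\neq0$ for some $j\leq k$. By \eqref{twist},
$$
Pz=x_0(\dd)v+w^\delta x_1(\dd)v,\qquad \dd_jPz=\delta_jw^\delta x_1(\dd)v.
$$
So $K\langle\eta\rangle$ contains $x_1(\dd)v$ and $x_0(\dd)v$. It therefore contains $v$ and $u$.

In $B$ we have $x=x_0+w^\delta x_1$. This polynomial has degree $1$, because $w^\delta\notin K$ and $R(0),R(\delta)$ are not both zero. For $j\leq k$ we have $\dd_jx=\delta_jw^\delta x_1$ and $\dd_jx_1=0$. For $j>k$, the coefficients of $x$ and $x_1$ are killed by $\dd_j$. Consequently, for $r\geq2$,
$$
\D_rx=B_{\leq r}\,x+B_{\leq r-1}\,x_1=B_{\leq r}\,x+B_{\leq r-1},
$$
where the second equality holds since $Lx+Lx_1=Lx+L$. The last two summands meet in $B_{\leq r-2}\,x$. Hence
$$
\dim\D_rx=\binom{r+q}{q}+\binom{r+q-1}{q}-\binom{r+q-2}{q}=\binom{r+q}{q}+\binom{r+q-2}{q-1},
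$$
and \eqref{count} gives $\omega_\eta=Q_1$.
\end{proof}

The next result is the main step. It shows that any generating space that does better than $Q_1$ produces a nonzero solution in $L$ of the equation $R(\dd)a=0$.

\begin{proposition}\label{rigid}
Let $V$ be a generating space of $\Omega_{L/K}$, and let $\bar V$ be its projection to $\Omega_u\oplus\Omega_v$. Then $\omega_V\geq Q_0$. If $\omega_V<Q_1$, then
$$
\bar V=L(du+\tau)
$$
for some nonzero $\tau\in\Omega_v$, and every coefficient $a$ of the part of highest degree of $\tau$ satisfies $R(\dd)a=0$.
\end{proposition}
\begin{proof}
Let $g^0\in\N^m$ have entries $g^0_{m-1}=e$, $g^0_q=1$ and $g^0_0=N$, and zeros elsewhere. Let $g^1$ be obtained from $g^0$ by adding $1$ to the entry of index $q-1$. Since
$$
H(t)=\sum_{i=1}^e\binom{t+m-i}{m-1},
$$
we have $Q_0=G_{g^0}$ and $Q_1=G_{g^1}$.

Apply Proposition~\ref{lower} to the submodules $\Omega_u$, $\Omega_v$ and $\Omega_w$. We obtain $\omega_V=G_g$ with $g_j\geq g^0_j$ for every $j$. In particular $\omega_V\geq Q_0$.

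Assume from now on that $\omega_V<Q_1$. If $g_j>g^0_j$ for some $j\geq q$, then $\omega_V>Q_1$ by \eqref{lex}. If $g_{q-1}>g^0_{q-1}$, then $g_j\geq g^1_j$ for every $j$, and so $\omega_V\geq Q_1$. Therefore $g_j=g^0_j$ for all $j\geq q-1$, which means that
$$
\omega_V(t)=Q_0(t)+o(t^{q-1}).
$$
Let $V_u$ be the projection of $V$ to $\Omega_u$, and put $U_t=\D_t\bar V\cap\Omega_v$. The spaces $U_t$ have union $\Omega_v$ and satisfy $\dd_iU_t\subseteq U_{t+1}$. For large $t$ we have $\Omega_w\subseteq\D_tV$, so $\omega_V(t)=N+\omega_{V_u}(t)+\dim U_t$. Thus
\begin{equation}\label{split}
\omega_{V_u}(t)+\dim U_t=H(t)+\binom{t-e+q}{q}+o(t^{q-1}).
\end{equation}

\medskip
\noindent{\bf Claim 1.} $V_u=L\,du$.

\smallskip
\noindent{\it Proof of Claim 1.} Choose $c$ with $dv\in U_c$. Then $\dim U_t\geq\binom{t-c+q}{q}$ for $t\geq c$, and \eqref{split} gives
$$
\omega_{V_u}(t)\leq H(t)+O(t^{q-1}).
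$$
Suppose that $V_u$ contains an element of order $\kappa\geq1$. Lemma~\ref{excess}, applied with $r=0$ to the subspaces $\D_tV_u$ of $\Omega_u$, yields
$$
\omega_{V_u}(t)\geq H(t)+\kappa e\,\frac{t^{m-2}}{(m-2)!}+o(t^{m-2}).
$$
These inequalities are incompatible, because $q-1<m-2$. So $V_u\subseteq L\,du$. Equality holds since $V_u$ generates $\Omega_u$.

\medskip
\noindent{\bf Claim 2.} If $U_r$ contains a nonzero element of order $\kappa$, then $\kappa\leq r-e$.

\smallskip
\noindent{\it Proof of Claim 2.} By Claim 1 we have $\omega_{V_u}=H$. So \eqref{split} and Lemma~\ref{excess}, now applied in $\Omega_v$, give
$$
\binom{t-e+q}{q}\geq\binom{t-r+q}{q}+\kappa\,\frac{t^{q-1}}{(q-1)!}+o(t^{q-1}).
$$
The first binomial coefficient minus the second is $(r-e)\,t^{q-1}/(q-1)!+o(t^{q-1})$. The claim follows.

\medskip
Taking $r=0$ in Claim 2, we find that $\bar V\cap\Omega_v=U_0=0$. Together with Claim 1, this shows that $\bar V=L(du+\tau)$ for some $\tau\in\Omega_v$. By \eqref{kernel} we have $U_t=\D_{t-e}P\tau$. These spaces have union $\Omega_v$, so $P\tau\neq0$, and in particular $\tau\neq0$. Since $P\tau\in U_e$, Claim 2 shows that $P\tau$ has order $0$.

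Finally, let $\kappa$ be the degree of $\tau$ in $B$, and let $aX^\zeta$ be a term of $\tau$ of that degree. The polynomial $\dd_{k+1}\tau-X_{k+1}\tau$ has degree at most $\kappa$, and the operators $R(\dd)$ and $S(\dd)$ act on coefficients only. So the coefficient of $X_{k+1}X^\zeta$ in $P\tau$ is $R(\dd)a$. As $P\tau$ has degree $0$, this coefficient vanishes.
\end{proof}

It remains to find the solutions of $R(\dd)a=0$ in $L$. Let $C=K\langle v\rangle$ and $F=C(w_1,\dots,w_N)$. The $w_i$ are algebraically independent over $C$, and $L$ is purely transcendental over $F$. We regard $F$ as a subfield of the field of iterated Laurent series $C((w_1))\cdots((w_N))$.

\begin{lemma}\label{solutions}
Let $a\in L$ satisfy $R(\dd)a=0$. Then $a\in F$. Moreover, if $w_1^{n_1}\cdots w_N^{n_N}$ occurs in the Laurent expansion of $a$, then $R(\sum_in_i\lambda_i)=0$.
\end{lemma}
\begin{proof}
The coefficients of $R$ lie in $K$, so $R(\dd)\,da=d(R(\dd)a)=0$. Let $x$ be the component of $da$ in $\Omega_u$; then $R(\dd)x=0$. The form $R^*$ has degree $e-1$, so its class in the domain $\gr\Omega_u$ is nonzero. Taking symbols shows that $x=0$. Hence $da$ lies in $\Omega_v\oplus\Omega_w$, which is the $L$-span of $dF$. So $a$ is algebraic over $F$, and therefore belongs to $F$.

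For $j\leq k$ the derivation $\dd_j$ vanishes on $C$. It thus acts on $F$ as $\sum_i\lambda_{ij}w_i\,\dd/\dd w_i$, and this action can be computed term by term on Laurent expansions. It follows that $R(\dd)$ multiplies the coefficient of $w_1^{n_1}\cdots w_N^{n_N}$ by $R(\sum_in_i\lambda_i)$, which proves the second assertion.
\end{proof}

Combining these results, we obtain:

\begin{theorem}\label{dichotomy}
Under assumptions {\rm(i)--(iii)}, the extension defined by \eqref{system} satisfies
$$
\omega_{L/K}=\begin{cases}Q_0&\text{if $R$ has a zero in $\Gamma$,}\\ Q_1&\text{otherwise.}\end{cases}
$$
\end{theorem}
\begin{proof}
By Fact~\ref{johnson}, Proposition~\ref{rigid} and Lemma~\ref{upper}(2), we have $Q_0\leq\omega_{L/K}\leq Q_1$. If $R$ has a zero in $\Gamma$, then $\omega_{L/K}=Q_0$ by Lemma~\ref{upper}(1). Conversely, suppose that $\omega_{L/K}<Q_1$. Proposition~\ref{rigid} provides a nonzero $a\in L$ with $R(\dd)a=0$. By Lemma~\ref{solutions}, any monomial in the expansion of $a$ gives a zero of $R$ in $\Gamma$.
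\end{proof}

\section{No algorithm computes $\omega_{L/K}$}\label{undec}

In this section we choose $R$ and $\Gamma$ so that the alternative in Theorem~\ref{dichotomy} encodes a Diophantine problem. We treat algebraic coefficients first, and then integer coefficients. We use two forms of the negative solution of Hilbert's tenth problem.

\begin{fact}\label{h10} \
\begin{enumerate}
\item No algorithm decides whether a finite system of polynomial equations of degree at most $2$ with integer coefficients has a solution in integers.
\item No algorithm decides whether a polynomial in $\Z[X_1,\dots,X_{11}]$ has a zero in $\Z^{11}$.
\end{enumerate}
\end{fact}

Part (1) is the theorem of Davis, Putnam, Robinson and Matiyasevich, combined with Skolem's reduction of the degree by means of new unknowns; see \cite{Mat}. Part (2) is due to Sun \cite{Sun}.

\subsection{The case of algebraic coefficients}

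Here we take $k=2$. To fit many integer unknowns into two coordinates, we use a Kronecker substitution whose exponents have distinct pairwise sums.

\begin{lemma}\label{encode}
Given a system as in Fact~\ref{h10}(1), one can compute vectors $\lambda_1,\dots,\lambda_N\in\Qb^{\,2}$, generating a group $\Gamma$, with the following properties.
\begin{enumerate}
\item[(a)] The system has a solution in integers if and only if $\Gamma$ contains a point $(\alpha,\beta)$ with $\alpha^2-\beta=1$.
\item[(b)] Neither $(1,0)$ nor $(-1,0)$ lies in $\Gamma$.
\item[(c)] Some $\lambda_i$ has a nonzero second coordinate.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_n$ be the unknowns. After adding one, we may assume that $x_n$ does not occur in the equations. Make each equation homogeneous of degree $2$ with a new unknown $x_0$, and replace each product $x_ix_j$, for $0\leq i\leq j\leq n$, by an unknown $y_{ij}$. This produces a homogeneous linear system. Let $\Lambda$ be its group of integer solutions. A basis of $\Lambda$ can be computed, and $\Lambda\neq0$ because $y_{nn}$ is unconstrained.

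Let $\nu=2^{n+1}+1$ and $s=2^{1/\nu}$. By Eisenstein's criterion, $1,s,\dots,s^{\nu-1}$ are linearly independent over $\Q$. The integers $2^i+2^j$, for $0\leq i\leq j\leq n$, are distinct and lie strictly between $0$ and $\nu$. Put $\epsilon_{ii}=1$, and $\epsilon_{ij}=2$ for $i<j$. For $x\in\Z^{n+1}$ and $y\in\Lambda$, define
$$
\alpha(x)=\sum_{i=0}^nx_is^{2^i},\qquad \beta(y)=-y_{00}+\sum_{i\leq j}\epsilon_{ij}\,y_{ij}\,s^{2^i+2^j}.
$$
Take for the $\lambda_i$ the vectors $(s^{2^i},0)$, for $0\leq i\leq n$, together with the vectors $(0,\beta(y))$ for $y$ in a basis of $\Lambda$. Then
$$
\Gamma=\alpha(\Z^{n+1})\times\beta(\Lambda).
$$
Property (b) holds because $s^0$ does not occur in $\alpha(x)$. Property (c) holds because $\beta$ is injective and $\Lambda\neq0$.

For (a), observe that
$$
\alpha(x)^2-\beta(y)-1=(y_{00}-1)+\sum_{i\leq j}\epsilon_{ij}\,(x_ix_j-y_{ij})\,s^{2^i+2^j}.
$$
This vanishes if and only if $y_{00}=1$ and $y_{ij}=x_ix_j$ for all $i\leq j$. In that case $x_0=\pm1$ and $x$ solves the homogenized system, so $(x_0x_1,\dots,x_0x_n)$ solves the given one. Conversely, a solution of the given system yields such a pair on setting $x_0=1$ and $y_{ij}=x_ix_j$.
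\end{proof}

\begin{theorem}\label{main}
Let $m\geq3$, and let $K=\Qb$ with the zero derivations. There is no algorithm that, given a finite system of homogeneous linear differential equations with coefficients in $K$, computes the minimal dimension polynomial $\omega_{L/K}$ of the extension that it defines. In fact, no algorithm computes the coefficient of $t^{m-3}$ in $\omega_{L/K}$.
\end{theorem}
\begin{proof}
Given a quadratic Diophantine system, let $\lambda_1,\dots,\lambda_N$ be as in Lemma~\ref{encode}. Form the system \eqref{system} with
$$
k=2,\qquad e=3,\qquad R=X_1^2-X_2-1,\qquad S=X_2^3.
$$
Condition (i) holds because $X_1^2$ and $X_2^3$ are coprime. The common zeros of $R$ and $S$ are $(\pm1,0)$, so (ii) follows from (b). Since $R(0)S(\delta)-R(\delta)S(0)=-\delta_2^3$, condition (iii) follows from (c).

By Theorem~\ref{dichotomy} and (a), we have $\omega_{L/K}=Q_0$ if the Diophantine system is solvable, and $\omega_{L/K}=Q_1$ if it is not. Both polynomials are known explicitly, and $Q_1-Q_0$ has degree $q-1=m-3$. An algorithm for the coefficient of $t^{m-3}$ would therefore contradict Fact~\ref{h10}(1).
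\end{proof}

\begin{remark} \
\begin{enumerate}
\item For $m=3$ the system in the proof is \eqref{introsys}. Here $H(t)=(3t^2+3t+2)/2$, so that $Q_0=(3t^2+5t)/2+N-1$ and $Q_1=Q_0+1$.
\item One can take $\Q$ as the ground field if nonlinear equations are allowed. Carry out the construction over the number field $K=\Q(s)$, and view $s$ as one more unknown, subject to $s^\nu=2$. Adjoining $s$ to a tuple does not change any transcendence degree, so $\omega_{L/\Q}=\omega_{L/K}$.
\end{enumerate}
\end{remark}

\subsection{The case of integer coefficients}

With more derivations, the Diophantine polynomial can itself serve as $R$.

\begin{theorem}\label{integer}
Let $m\geq12$, and let $K$ be any field of constants. There is no algorithm that, given a finite system of homogeneous linear differential equations with integer coefficients, computes the minimal dimension polynomial of the extension of $K$ that it defines.
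\end{theorem}
\begin{proof}
Let $R\in\Z[X_1,\dots,X_{11}]$. In deciding whether $R$ has an integer zero, we may assume that $R$ is nonconstant and $R(0)\neq0$. Take $k=N=11$ and $e=\deg R+1$, and let $\lambda_1,\dots,\lambda_{11}$ be the standard basis, so that $\Gamma=\Z^{11}$.

Since $R^*$ has degree $e-1$, one of the $e$ linear forms $X_1+cX_2$, with $0\leq c<e$, does not divide it. Choose such a form and put
$$
S=2(X_1+cX_2)^e+1.
$$
Then (i) holds. Condition (ii) holds because $S$ takes odd values on $\Gamma$. The expression $R(0)S(n\lambda_1)-R(n\lambda_1)S(0)$ is a polynomial of degree $e$ in $n$, so (iii) holds as well. By Theorem~\ref{dichotomy}, $\omega_{L/K}=Q_0$ if and only if $R$ has a zero in $\Z^{11}$. The result now follows from Fact~\ref{h10}(2).
\end{proof}

\begin{remark}
All the extensions constructed here are differentially algebraic. For $m=1$, every dimension polynomial of such an extension is the constant $\operatorname{trdeg}_KL$, so there is nothing to minimize. We do not know whether the minimal dimension polynomial of a linear system with constant coefficients is computable for $m=2$. The proof of Proposition~\ref{rigid} needs the three distinct types $m-1>q>0$, and so it does not apply there.
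\end{remark}

\section{Some consequences}\label{conseq}

We close with three consequences for the search for minimal generators. In the last two, we view the field $L$ of Section~\ref{extremal} as a field of rational functions over $K$. The variables are $w_1,\dots,w_N$, the nonzero derivatives of $v$, and a maximal linearly independent set of derivatives of $u$ that contains $u$. Their differentials form a basis of $\Omega_{L/K}$, and coordinates refer to this basis.

\subsection{Testing minimality}

\begin{corollary}
Let $m\geq3$. There is no algorithm that, given a system as in Theorem~\ref{main} and a generating tuple $\eta$ of the extension that it defines, decides whether $\omega_\eta$ is minimal.
\end{corollary}
\begin{proof}
Take the system from the proof of Theorem~\ref{main} and the tuple from Lemma~\ref{upper}(2). Then $\omega_\eta=Q_1$, and this is minimal if and only if the Diophantine system has no solution.
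\end{proof}

\subsection{Linear changes of unknowns}

\begin{proposition}\label{linear}
In the setting of Section~\ref{extremal}, suppose that $R(0)\neq0$. If the entries of a generating tuple $\eta$ are $K$-linear combinations of derivatives of $u,v,w_1,\dots,w_N$, then $\omega_\eta\geq Q_1$.
\end{proposition}
\begin{proof}
Suppose that $\omega_\eta<Q_1$, and apply Proposition~\ref{rigid} to $V=\sum_iL\,d\eta_i$. The coordinates of each $d\eta_i$ lie in $K$, and one of them projects to a nonzero multiple of $du+\tau$. Hence the coefficients of $\tau$ lie in $K$. A nonzero coefficient $a$ of the part of highest degree then satisfies $0=R(\dd)a=R(0)a$, a contradiction.
\end{proof}

\begin{example}
Consider \eqref{introsys} over $K=\Q$, with $N=1$ and $(\alpha_1,\beta_1)=(2,3)$. Conditions (i)--(iii) hold, and $R(2,3)=0$. Thus the generators $w_1$ and $u+w_1v$ attain the minimal dimension polynomial $(3t^2+5t)/2$. By Proposition~\ref{linear}, every linear change of unknowns gives at least $(3t^2+5t)/2+1$.
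\end{example}

\subsection{On the degree of minimal generators}

We say that a tuple from $L$ has \emph{degree at most $h$} if each of its entries is a quotient of two polynomials of total degree at most $h$ in the variables listed above. No restriction is placed on the order of the derivatives involved.

\begin{proposition}
In the setting of Section~\ref{extremal}, suppose that a generating tuple $\eta$ of degree at most $h$ satisfies $\omega_\eta=Q_0$. Then $R$ has a zero $\sum_in_i\lambda_i$ with integers $|n_i|<2h$. Consequently, for $m\geq3$, no algorithm computes from a system as in Theorem~\ref{main} a number $h$ such that $\omega_{L/K}$ is attained by a generating tuple of degree at most $h$.
\end{proposition}
\begin{proof}
By Proposition~\ref{rigid}, the differential of some entry $f_1/f_2$ of $\eta$ projects to a nonzero multiple of $du+\tau$, where $\deg f_1,\deg f_2\leq h$. The coordinates of $f_2\,df_1-f_1\,df_2$ are polynomials of degree less than $2h$. So every coefficient of $\tau$ is a quotient of two such polynomials.

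Let $a$ be a nonzero coefficient of the part of highest degree of $\tau$. By Lemma~\ref{solutions} we have $a\in F$. When $a$ is written in lowest terms, its numerator and denominator therefore lie in $C[w_1,\dots,w_N]$, and they have degree less than $2h$. The initial monomial of the Laurent expansion of $a$ is the quotient of their initial monomials. Its exponents satisfy $|n_i|<2h$, and $R(\sum_in_i\lambda_i)=0$ by Lemma~\ref{solutions}.

If a suitable $h$ could be computed, then by Theorem~\ref{dichotomy} a search through these finitely many exponents would decide whether $R$ has a zero in $\Gamma$. By Lemma~\ref{encode} and Fact~\ref{h10}(1), this is impossible.
\end{proof}

\end{document}
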